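# Optimal Reliability and Secrecy Functions of the Wiretap Channel under Cost Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Endo and Sasaki gave achievable exponents for the decoding error and the information leakage of a cost-constrained wiretap channel, without a converse. We prove a sphere-packing converse that holds for all stochastic encoders, and a direct theorem in which the encoder mixes several compositions with exponentially small weights. For all sufficiently small exponents, the two bounds coincide on every finite wiretap channel with positive transition probabilities for which auxiliary random variables remain unnecessary under small perturbations. This determines the optimal tradeoff of rate, reliability and secrecy near the secrecy capacity. The optimum can strictly exceed the exact performance of constant-composition random codes. For binary symmetric and Gaussian wiretap channels we obtain explicit optimal formulas on explicit ranges.

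## I. Introduction

In the wiretap channel of Wyner [1] and Csiszár and Körner [2], Alice sends a message that Bob must decode and Eve must not learn. Below the secrecy capacity, both the error probability and the leakage can decay exponentially in the block length. Hayashi [3] obtained secrecy exponents by channel resolvability and by privacy amplification. Han, Endo and Sasaki [4, Theorems 3.3–3.6] gave a *pair* of reliability and secrecy functions under cost constraint, and pointed out that they had no converse. Bastani Parizi, Telatar and Merhav [5] then found the exact secrecy exponents of the i.i.d. and constant-composition ensembles. These results concern particular ensembles, and the problem of bounding the secrecy exponent of all codes from above was raised in [6].

Converses for fixed error and leakage are due to Hayashi, Tyagi and Watanabe [7] and to Yang, Schaefer and Poor [8]. The second-order bounds of [8] meet for semi-deterministic channels, but leave a gap when Bob's channel is noisy. Converses for resolvability with a codebook of given size appear in [8] and in He, Pradhan and Winter [9]. They do not directly apply here, since Alice may use unlimited randomness that Bob need not decode.

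In this paper we determine the largest rate $C(F,H)$ compatible with reliability exponent $F$ and secrecy exponent $H$, for a class of channels and a range of exponents. To our knowledge, no matching converse of this kind was known with both channels noisy. The converse rests on a bound for the leakage of a code when Eve's channel is replaced by a better one. The bound also shows that Alice gains by making rare outputs at Eve less rare, and the direct theorem exploits this.

The paper is organized as follows. Section II gives the definitions. Section III.A proves the change-of-measure lemma, Section III.B states the converse and direct theorems, and Section III.C gives the optimal tradeoff. Section IV shows that the result improves on [5] and that its hypothesis cannot be replaced by degradedness. Sections V and VI treat binary symmetric and Gaussian channels. Section VII states what is left open. The longer proofs are in the appendices.

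## II. Preliminaries and basic concepts

### A. Wiretap channel and cost constraint

We consider stationary memoryless channels $W_B:\mathcal X\to\mathcal Y$ for Bob and $W_E:\mathcal X\to\mathcal Z$ for Eve. Except in Sections III.A and VI, *the alphabets are finite and all transition probabilities are positive*.

A code has $M_n$ equiprobable messages, a decoder, and a stochastic encoder whose output satisfies $\sum_j c(x_j)\le n\Gamma$ with probability one. Let $\mathcal P$ be the set of input distributions with $\sum_xP(x)c(x)\le\Gamma$. We assume that it is nonempty. Logarithms are natural, $\mathsf H$ denotes entropy, and $h$ is the binary entropy function.

### B. Error probability, secrecy measures and tradeoff function

Given message $i$, let $\epsilon_n(i)$ be the error probability and $P_n^{(i)}$ the distribution of Eve's output. As in [4], the designer also chooses a target output distribution $\pi_n$.

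**Definition 2.1.** For $F\ge0$ and $H>0$, $C(F,H)$ is the supremum of the rates $R$ for which there are codes with $\liminf\frac1n\log M_n\ge R$, $\max_i\epsilon_n(i)\to0$, and
$$
\max_i\epsilon_n(i)\le e^{-n(F-o(1))},\qquad \max_iD(P_n^{(i)}\|\pi_n)\le e^{-n(H-o(1))}.
$$

**Remark 2.1.** This is the maximum criterion of [4]. Our converses use only the *averages* over $i$ of $\epsilon_n(i)$ and of
$$
\mathsf h(P_n^{(i)},\pi_n)=\int\Big(\sqrt{P_n^{(i)}}-\sqrt{\pi_n}\Big)^2 ,
$$
with $\pi_n$ arbitrary. The quantity $\mathsf h$ is at most the divergence and at most the $L^1$ distance. Hence all our exact formulas also hold for average error and mutual-information leakage. The converses hold for variational distance as well.

### C. Test channels and profiles

For a test channel $V$, write $PV$ for its output distribution, and put $D_B(V|P)=D(V\|W_B|P)$ and $D_E(V|P)=D(V\|W_E|P)$. Define
$$
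J(Q|P)=\min_{V:\,PV=Q}D_E(V|P),\qquad J_\Gamma(Q)=\min_{P\in\mathcal P}J(Q|P).
$$
The function $J$ is jointly continuous, because $W_E>0$ and a coupling can be adjusted to nearby marginals by a small change. By the method of types [10], an input of type $P$ produces an output of type $Q$ at Eve with probability $e^{-n(J(Q|P)+o(1))}$, uniformly in the types.

**Definition 2.2.** Let $F,H>0$ and $G=\min(F,H)$. A *profile* is a function $a:\mathcal P\to[0,G]$ that vanishes somewhere. We call $P$ *active* if $a(P)<G$. We put
$$
J_a(Q)=\inf_{P\in\mathcal P}\{a(P)+J(Q|P)\},
$$
which is continuous in $Q$. For active $P$, let
$$
\mathcal V_B=\{V:a(P)+D_B(V|P)\le F\},\qquad \mathcal V_E=\{V:a(P)+D_E(V|P)\le H\}.
$$

A profile describes an encoder that uses composition $P$ with probability about $e^{-na(P)}$.

### D. Regular wiretap channels

Put $\sigma(P,V_B,V_E)=I(P,V_B)-I(P,V_E)$ and
$$
S(P,V_B,V_E)=\max\{I(U_2;Y|U_1)-I(U_2;Z|U_1)\}.
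$$
The maximum is over chains $U_1\to U_2\to X\to YZ$ with $X\sim P$ and channels $V_B,V_E$. As a function of $P$, $S$ is the upper concave envelope of $\sigma-\check\sigma$, where $\check\sigma$ is the lower convex envelope of $\sigma$. Thus $S$ is jointly continuous and $S\ge\max(\sigma,0)$.

The secrecy capacity is $C_s=\max_{P\in\mathcal P}S(P,W_B,W_E)$. This is due to Sreekumar et al. [11], who corrected the one-auxiliary formula of [4]. Let $\mathcal P^*$ be the set of maximizers.

**Definition 2.3.** The channel is *regular* under the constraint $\Gamma$ if, for every $P^*\in\mathcal P^*$, we have $I(P^*,W_E)>0$ and $S=\sigma$ in a neighborhood of $(P^*,W_B,W_E)$.

**Lemma 2.1.** Suppose that $I(P^*,W_E)>0$ on $\mathcal P^*$. Each of the following conditions implies regularity.

1. (Strictly less noisy.) The Hessian of $\sigma(\cdot,W_B,W_E)$ is negative definite throughout the simplex.
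2. (Stably more capable.) We have $\sigma(\cdot,V_B,V_E)\ge0$ for all pairs near $(W_B,W_E)$. Moreover, for some $\lambda\ge0$, the function $\sigma(P,W_B,W_E)-\lambda\mathrm E_Pc$ has a unique maximizer $P^*$ on the simplex. This point is interior, has negative definite Hessian, lies in $\mathcal P$, and satisfies $\lambda(\mathrm E_{P^*}c-\Gamma)=0$.

*Proof:* Since $\sigma$ vanishes at the vertices, $\sigma\ge0$ implies $\check\sigma=0$. Condition 1 persists for nearby channels. For these, $\sigma$ is concave and nonnegative, so $S=\sigma$.

Under condition 2, the tangent plane at $P^*$ majorizes $\sigma$ and touches it only at $P^*$. Hence $\mathcal P^*=\{P^*\}$. For nearby $(P,V_B,V_E)$, the tangent plane at $P$ still majorizes $\sigma$. This holds in a fixed ball around $P^*$ by concavity, and outside it by compactness. Hence $S=\sigma$ there. ∎

For example, condition 1 holds for any two binary symmetric channels (BSCs) with crossover probabilities $0<\varepsilon_y<\varepsilon_z<1/2$.

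## III. Evaluation of reliability and secrecy

### A. General wiretap channel

The following lemma holds for arbitrary output spaces.

**Lemma 3.1 (Change of measure for secrecy).** Let $M$ be uniform on a set of $e^{O(n)}$ messages. Let $P^{(i)},\tilde P^{(i)},\pi$ be probability measures and $T$ a set, all depending on $n$. Suppose that $0\le\theta<H$ and $J\ge0$ are constants such that, uniformly in $i$ and in the event $A$,
$$
\mathsf h(P^{(i)},\pi)\le e^{-n(H-o(1))},\tag{3.1}
$$
$$
\tilde P^{(i)}(A)\le e^{n(\theta+o(1))}P^{(i)}(A)+o(1),\tag{3.2}
$$
$$
\tilde P^{(i)}(T)=1-o(1),\qquad P^{(i)}(T)\le e^{-n(J-o(1))}.\tag{3.3}
$$
If $\tilde Z\sim\tilde P^{(i)}$ given $M=i$, then $I(M;\tilde Z)\le n(\theta-J+o(1))$.

*Proof:* Conditions (3.2) and (3.3) give $J\le\theta<H$. By the triangle inequality in $L^2$,
$$
\sqrt{\pi(T)}\le\sqrt{P^{(i)}(T)}+\sqrt{\mathsf h(P^{(i)},\pi)},
$$
so $\pi(T)\le e^{-n(J-o(1))}$.

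Let $\tilde P$ be the average of the $\tilde P^{(i)}$, identify the measures with their densities, and fix $\eta>0$. Each of the following events has probability $o(1)$ under the law of $(M,\tilde Z)$.

- $z\notin T$. This is (3.3).
- $P^{(i)}(z)>4\pi(z)$. This set has $P^{(i)}$-measure at most $4\mathsf h(P^{(i)},\pi)$, and (3.2) applies because $\theta<H$.
- $\tilde P^{(i)}(z)>e^{n(\theta+\eta)}P^{(i)}(z)$. This set has $P^{(i)}$-measure at most $e^{-n(\theta+\eta)}$, and (3.2) applies.
- $z\in T$ and $\tilde P(z)<e^{n(J-\eta)}\pi(z)$. This set has $\tilde P$-measure at most $e^{n(J-\eta)}\pi(T)$.

Outside these events, $\log(\tilde P^{(i)}/\tilde P)\le n(\theta-J+2\eta)+\log4$. On them, this logarithm is at most the logarithm of the number of messages, which is $O(n)$. Take expectations and let $\eta\to0$. ∎

**Remark 3.1.** Replacing Bob's channel by a test channel is Haroutunian's method for the sphere-packing bound (see [10]). The second event above is of the kind used in the resolvability converse of [8]. The new point is that the lemma bounds the leakage through *Eve's* test channel for an arbitrary encoder.

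### B. Stationary memoryless wiretap channel with cost constraint

For a profile $a$ and an active $P$, define
$$
\Phi^+(P,a)=\min_{V_B\in\mathcal V_B,\,V_E\in\mathcal V_E}\big\{S(P,V_B,V_E)+a(P)+D_E(V_E|P)-J_a(PV_E)\big\},
$$
and $\Phi^-(P,a)=R_T(P)-R_E(P)$, where
$$
R_T(P)=\min_{V\in\mathcal V_B}\{I(P,V)+a(P)+D_B(V|P)-F\},\tag{3.4}
$$
$$
R_E(P)=\max_{V\in\mathcal V_E}\big[I(P,V)+J_a(PV)+H-2a(P)-2D_E(V|P)\big]^+.\tag{3.5}
$$
Put $C^\pm(F,H)=\sup_a\inf_{P\text{ active}}\Phi^\pm(P,a)$. The next two theorems do not assume regularity.

**Theorem 3.1 (Converse).** $C(F,H)\le C^+(F,H)$ for all $F,H>0$.

*Proof:* See Appendix A.

**Theorem 3.2 (Direct theorem).** $C(F,H)\ge C^-(F,H)$ for all $F,H>0$.

*Proof:* See Appendix B.

### C. Optimal reliability and secrecy functions

The following is our main result.

**Theorem 3.3.** For a regular wiretap channel there is $t>0$ such that, for all $0<F,H\le t$,
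$$
C(F,H)=H+\sup_a\ \inf_{P\text{ active}}\Big\{\min_{V\in\mathcal V_B}I(P,V)-\max_{V\in\mathcal V_E}\big[I(P,V)+J_a(PV)\big]\Big\}.\tag{3.6}
$$

*Proof:* See Appendix C.

Formula (3.6) involves no block length and no auxiliary random variable. In particular, no concatenation with an auxiliary channel, with or without memory, can improve on it.

When the error probability is only required to vanish, the profile disappears. Put
$$
\Psi(F,H)=H+\max_{P\in\mathcal P}\Big\{\min_{D_B(V|P)\le F}I(P,V)-\max_{D_E(V|P)\le H}\big[I(P,V)+J_\Gamma(PV)\big]\Big\}.
$$

**Corollary 3.1 (Optimal secrecy function).** For a regular channel and sufficiently small $F\ge0$ and $H>0$,
$$
\Psi(F,H)-\min(F,H)\le C(F,H)\le\Psi(F,H).\tag{3.7}
$$
In particular,
$$
C(0,H)=H+\max_{P\in\mathcal P}\Big\{I(P,W_B)-\max_{D_E(V|P)\le H}\big[I(P,V)+J_\Gamma(PV)\big]\Big\}.\tag{3.8}
$$

*Proof:* Let $F>0$. Every profile satisfies $J_\Gamma\le J_a\le J_\Gamma+G$. For the upper bound, evaluate (3.6) at a zero of $a$. For the lower bound, let $a$ vanish at a maximizer in $\Psi$ and equal $G$ elsewhere. Letting $F\downarrow0$ gives $C(0,H)\ge\Psi(0,H)$. The opposite inequality is proved at the end of Appendix C. ∎

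Define $\mathsf V(P,W)=\sum_xP(x)\operatorname{Var}_{W(\cdot|x)}\big[\log\frac{W(\cdot|x)}{PW(\cdot)}\big]$. Since $W>0$, this is positive whenever $I(P,W)>0$.

**Corollary 3.2.** If the channel is regular and $\mathcal P^*=\{P^*\}$, then as $F,H\to0$,
$$
C(F,H)=C_s-\sqrt{2\mathsf V(P^*,W_B)F}-\sqrt{2\mathsf V(P^*,W_E)H}+o(\sqrt F+\sqrt H).
$$

*Proof:* Put $\imath(x,z)=\log(W(z|x)/PW(z))$. Then
$$
I(P,V)-\mathrm E_{P\times V}\,\imath=D(V\|W|P)-D(PV\|PW)\in[0,D(V\|W|P)].\tag{3.9}
$$
Exponential tilting shows that the extreme values of $\mathrm E_{P\times V}\,\imath$ subject to $D(V\|W|P)\le s$ are $I(P,W)\pm\sqrt{2\mathsf V(P,W)s}+O(s)$, uniformly for $P$ near $P^*$. Also $0\le J_\Gamma(PV)\le D_E(V|P)$. The maximizers in $\Psi$ tend to $P^*$, so (3.7) gives the claim. ∎

Thus the losses due to reliability and to secrecy add. The two variances are those of the second-order *achievability* bound of [8], and here they are shown to be optimal.

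## IV. Tradeoff of reliability and secrecy

### A. Tradeoff by mixing compositions

With composition $P$ and randomization rate $R_E$, the exact secrecy exponent of the constant-composition ensemble [5] is, in our notation,
$$
\min_V\big\{D_E(V|P)+[R_E-I(P,V)+D_E(V|P)-J(PV|P)]^+\big\}.
$$
For this to be at least $H$, we need $R_E\ge I(P,V)+J(PV|P)-H$ whenever $D_E(V|P)\le H$. Under the decoding condition $R+R_E\le I(P,W_B)$, the rate is therefore at most
$$
C_{\rm cc}(H)=H+\max_{P\in\mathcal P}\Big\{I(P,W_B)-\max_{D_E(V|P)\le H}\big[I(P,V)+J(PV|P)\big]\Big\}.
$$
Formula (3.8) has $J_\Gamma$ in place of $J(\cdot|P)$. The difference comes from rarely sent *decoys* of other compositions, which carry no message and raise the probability of atypical outputs at Eve. A different use of dummy transmissions, at fixed error and leakage, appears in [8, Theorem 10].

**Proposition 4.1.** For two BSCs with $0<\varepsilon_y<\varepsilon_z<1/2$ and the constraint $P(1)\le\gamma$, where $0<\gamma<1/2$, we have $C(0,H)>C_{\rm cc}(H)$ for all sufficiently small $H>0$.

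*Proof:* Here $P^*(1)=\gamma$. Let $P$ attain $C_{\rm cc}(H)$, and let $V$ maximize $I(P,V)+J_\Gamma(PV)$ subject to $D_E(V|P)\le H$. As $H\to0$ we have $P\to P^*$.

By (3.9), the objective for $V$ is $\mathrm E_{P\times V}\,\imath+O(H)$. Hence $(V-W_E)/\sqrt H$ converges to a positive multiple of
$$
W_E(z|x)\big[\imath(x,z)-\mathrm E_{W_E(\cdot|x)}\imath\big].
$$
Put $s=1-2\gamma$ and $\tau=1-2\varepsilon_z$. The average of this expression over $x\sim P^*$ at $z=1$ is
$$
2\varepsilon_z(1-\varepsilon_z)\,[\operatorname{artanh}(s\tau)-s\operatorname{artanh}\tau]<0 .
$$
So for small $H$ we have $PV=P'W_E$ with $0<P'(1)<P(1)$. Then $P'\in\mathcal P$ and $J_\Gamma(PV)=0<J(PV|P)$. Therefore
$$
C(0,H)\ge H+I(P,W_B)-I(P,V)>C_{\rm cc}(H).\qquad∎
$$

This includes the numerical example of [4], where $\varepsilon_y=0.1$, $\varepsilon_z=0.3$ and $\gamma=0.4$.

### B. Tradeoff by concatenation

**Example 4.1 (Degradedness is not enough).** Let $\mathcal X=\{0,1,2\}$, with no cost constraint, and let $0<\varepsilon<1/2$. For $X\in\{0,1\}$, let $Z$ be the output of a BSC($\varepsilon$) with input $X$. For $X=2$, let $Z$ be a fair bit. Bob receives $(Z,Y')$, where $Y'$ is $1\{X=2\}$ passed through an independent BSC($\varepsilon$).

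This channel is degraded and has positive transition probabilities. Since $\sigma=\mathsf H(Y'|Z)-h(\varepsilon)$, we have $C_s=\log2-h(\varepsilon)$, attained only at $P^*=(\frac14,\frac14,\frac12)$. As $I(P^*,W_E)>0$, the expansion in the proof of Corollary 3.2 shows that the right-hand side of (3.8) is below $C_s$ for small $H$.

However, Alice can encode the bit $1$ as $X=2$ and the bit $0$ as a uniform element of $\{0,1\}$. Eve then sees fair bits independent of the message, and Bob sees a BSC($\varepsilon$). Hence $C(0,H)=C_s$ for every $H$, and (3.8) fails.

## V. Reliability and secrecy functions of binary symmetric wiretap channel

Let $0<\varepsilon_y<\varepsilon_z<1/2$, with no cost constraint. Write $d(\cdot\|\cdot)$ for the binary divergence.

**Theorem 5.1.** Suppose that $p_B\le p_E$ and
$$
\varepsilon_y\le p_B\le\frac{\sqrt{\varepsilon_y}}{\sqrt{\varepsilon_y}+\sqrt{1-\varepsilon_y}},\qquad
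\frac{\varepsilon_z^2}{\varepsilon_z^2+(1-\varepsilon_z)^2}\le p_E<\varepsilon_z .
$$
Put $F=d(p_B\|\varepsilon_y)$ and $H=d(p_E\|\varepsilon_z)$. Then
$$
C(F,H)=h(p_E)-h(p_B)+H.
$$

*Proof:* For the converse, follow Appendix A without conditioning on a composition, with $T=\mathcal Z^n$ and $J=0$. As test channels take BSCs with crossover probabilities $p_E'\in(p_E,\varepsilon_z)$ and $p_B'\in(\varepsilon_y,p_B)$, or $p_B'=\varepsilon_y$ if $F=0$. For this pair, $S=\sigma\le h(p_E')-h(p_B')$. Hence
$$
R\le h(p_E')-h(p_B')+d(p_E'\|\varepsilon_z).
$$
Let $p_B'\to p_B$ and $p_E'\to p_E$.

The direct part is known [3], [4, Theorem 3.1]. Use uniform random coding with randomization rate $R_E=\log2-h(p_E)-H$ and total rate just below $\log2-h(p_B)$. Gallager's exponent [12] is then at least $F$. For each $0<\rho\le1$ the secrecy exponent is at least
$$
\rho(R_E-\log2)-\log\big(\varepsilon_z^{1+\rho}+(1-\varepsilon_z)^{1+\rho}\big).
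$$
This equals $H$ when $p_E=\varepsilon_z^{1+\rho}/(\varepsilon_z^{1+\rho}+(1-\varepsilon_z)^{1+\rho})$. Expurgate as in Appendix B. ∎

For $\varepsilon_y=0.1$, $\varepsilon_z=0.3$ and $F=0$, this gives the optimal secrecy exponent at every rate from $0.164$ nats up to $C_s\approx0.286$ nats.

## VI. Reliability and secrecy functions of Gaussian wiretap channel

Let Bob and Eve have signal-to-noise ratios $A_B>A_E>0$. After rescaling, the constraint is $\|\mathbf x\|^2\le n$ and the noise variances are $1/A_B$ and $1/A_E$. For $k>0$ and $|r|<1$, define
$$
D_A(k,r)=\frac{k^2}{2A}-rk+\frac{A-1}{2}-\frac12\log\frac{k^2(1-r^2)}{A},
$$
$$
u(k)=\frac{\sqrt{1+4k^2}-1}{2},\qquad \Lambda(k)=u(k)-\frac12\log(1+u(k)).
$$

### A. Reliability function

Choose $r_B\in(0,1)$ such that $R_T=-\frac12\log(1-r_B^2)$ satisfies
$$
\frac12\log\Big[\frac12+\frac{A_B}{4}+\frac12\sqrt{1+\frac{A_B^2}{4}}\Big]\le R_T\le\frac12\log(1+A_B),
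$$
and put
$$
F=\min_{k}D_{A_B}(k,r_B).\tag{6.1}
$$
This is Shannon's exponent [13]. For $e^{nR_T}$ independent codewords uniform on the sphere, the average error probability is at most $e^{-n(F-o(1))}$. It tends to zero at every rate below capacity.

### B. Secrecy function

For $0<\rho\le1$, let $k$ be the positive root of
$$
k^2/A_E=1+u((1+\rho)k)-\rho u(k),\tag{6.2}
$$
which is unique by Appendix D. Put
$$
r=\frac{u((1+\rho)k)}{(1+\rho)k},\qquad H=D_{A_E}(k,r),\qquad R_E=rk-\Lambda(k).\tag{6.3}
$$

**Theorem 6.1.** Let $F,R_T,H,R_E$ be as above. If
$$
r_B>r\qquad\text{and}\qquad r_B^2\ge2rk-A_E-r^2u(k),\tag{6.4}
$$
then $C(F,H)=R_T-R_E$.

*Proof:* See Appendix D.

**Remark 6.1.** As $\rho\to0$, both $r^2$ and $2rk-A_E-r^2u(k)$ tend to $A_E/(1+A_E)$, and $H\to0$. As $F\to0$, $r_B^2$ tends to $A_B/(1+A_B)$. Thus the theorem covers all sufficiently small exponents whenever the secrecy capacity is positive.

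**Remark 6.2.** The secrecy function of [4, Theorem 9.3] is Shannon's expression continued above capacity. It equals $\min_{k'}D_{A_E}(k',r')$ with $-\frac12\log(1-r'^2)=R_E$. This minimum increases strictly with $r'$ above capacity. In (6.3) we have $R_E<-\frac12\log(1-r^2)$ by (D.1) below, so $r'<r$. Hence $H$ is strictly larger than the exponent of [4] at the same $R_E$.

## VII. Concluding remarks

We have determined the optimal tradeoff near the secrecy capacity for regular finite wiretap channels and for all Gaussian wiretap channels of positive secrecy capacity. The finite case includes the discretized degraded Poisson channels of [4] with positive dark currents and positive secrecy capacity, for each fixed sufficiently small slot length. These satisfy condition 1 of Lemma 2.1. We have not treated the continuous-time limit.

Three questions remain open here.

1. For channels that are not regular, Theorems 3.1 and 3.2 apply but need not meet. Example 4.1 shows that a general formula must account for concatenation.
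2. We do not determine $C(F,H)$ for large exponents. For an eavesdropper whose output is independent of the input, that problem is the determination of the ordinary reliability function at all rates.
3. Our converses hold for variational distance, but we do not claim that they are tight for it.

## Appendix A. Proof of Theorem 3.1

Since $\Phi^+\ge0$, it suffices to consider codes of rate $R>0$.

*Step 1: Selection of messages.* By Markov's inequality, at least a third of the messages satisfy (3.1) and $\epsilon_n(i)\le e^{-n(F-o(1))}$, uniformly in $i$.

Partition $\mathcal P$ into at most $\sqrt n$ cells whose largest diameter tends to zero. For each such message $i$ and each cell $K$, put
$$
b_i(K)=\min\Big\{G,\,-\frac1n\log\Pr(\text{type of }X^n\in K\mid i)\Big\}.
$$
The vector $(\lfloor nb_i(K)\rfloor)_K$ takes at most $(nG+1)^{\sqrt n}=e^{o(n)}$ values. Hence it is constant on a set $\mathcal M'$ of $e^{n(R+o(1))}$ of these messages. Fix $i_0\in\mathcal M'$ and put $a_n(P)=b_{i_0}(K)$ for $P\in K$.

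*Step 2: The limiting profile.* We use the sequential compactness of epi-convergence on a compact metric space [14, Theorem 8.5]. It gives a subsequence and a function $a:\mathcal P\to[0,G]$ with two properties:

- $\liminf a_n(P_n)\ge a(P)$ whenever $P_n\to P$;
- for each $P$ there are $P_n\to P$ with $a_n(P_n)\to a(P)$.

Some cell has probability at least $n^{-1/2}$, so $\min a_n\to0$. By the first property, $a$ is a profile.

Let $T$ be the set of Eve's outputs whose types lie within distance $\eta_n\to0$ of a fixed $Q$. Sum over the polynomially many input and output types, and use the first property, compactness and the continuity of $J$. This gives
$$
P_n^{(i)}(T)\le e^{-n(J_a(Q)-o(1))}\qquad\text{uniformly for }i\in\mathcal M'.\tag{A.1}
$$

*Step 3: Change of measure.* Fix an active $P$. By the second property there are cells $K_n$ shrinking to $P$ whose probability is $e^{-n(a(P)+o(1))}$, uniformly for $i\in\mathcal M'$. Take test channels with
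$$
\theta_B=a(P)+D_B(V_B|P)<F,\qquad\theta_E=a(P)+D_E(V_E|P)<H.
$$
Let $M$ be uniform on $\mathcal M'$. Given $M$, let $\tilde X^n$ have the law of the encoder output conditioned on its type lying in $K_n$. Let $\tilde Y^n,\tilde Z^n$ be its outputs through $V_B^n,V_E^n$.

The conditioning multiplies probabilities by at most $e^{n(a(P)+o(1))}$. For an input with type in $K_n$, the variable $\log(V_E^n/W_E^n)$ has mean $n(D_E(V_E|P)+o(1))$ and variance $O(n)$ under $V_E^n$. Chebyshev's inequality therefore gives (3.2) with $\theta=\theta_E$. The same argument gives (3.2) for Bob's output with $\theta=\theta_B$.

Since $\theta_B<F$, the original decoder recovers $M$ from $\tilde Y^n$ with vanishing error. By Fano's inequality,
$$
I(M;\tilde Y^n)\ge n(R-o(1)).
$$
Take $Q=PV_E$ and let $\eta_n\to0$ slowly. The law of large numbers and (A.1) give (3.3). By Lemma 3.1,
$$
I(M;\tilde Z^n)\le n(\theta_E-J_a(PV_E)+o(1)).
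$$

*Step 4: Single-letterization.* Put $U_j=(\tilde Y^{j-1},\tilde Z_{j+1}^n)$. The Csiszár–Körner identity [2] gives
$$
I(M;\tilde Y^n)-I(M;\tilde Z^n)=\sum_{j=1}^n\big[I(M;\tilde Y_j|U_j)-I(M;\tilde Z_j|U_j)\big]\le nS(\bar P_n,V_B,V_E).
$$
Here $\bar P_n$ is the average marginal of $\tilde X^n$, and $\bar P_n\to P$. Therefore
$$
R\le S(P,V_B,V_E)+\theta_E-J_a(PV_E).
$$
Mixing the test channels with $W_B$ and $W_E$ extends this by continuity to all of $\mathcal V_B\times\mathcal V_E$. Thus $R\le\Phi^+(P,a)$ for every active $P$. ∎

## Appendix B. Proof of Theorem 3.2

Fix a profile $a$, a rate $0<R<\inf_{P\text{ active}}\Phi^-(P,a)$, and $\eta>0$. By continuity and compactness there are $P_1,\dots,P_K\in\mathcal P$, with $a(P_1)=0$, such that
$$
\min_k\{a(P_k)+J(Q|P_k)\}\le J_a(Q)+\eta\qquad\text{for all }Q.
$$
Put $b_k=a(P_k)$ if $P_k$ is active, and $b_k=F$ otherwise. Let $J'(Q)=\min_k\{b_k+J(Q|P_k)\}$. Since $b_k\ne a(P_k)$ only when $a(P_k)=H$,
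$$
\min\{J'(Q),H\}\le J_a(Q)+\eta.\tag{B.1}
$$

*The code.* Approximate each $P_k$ by $n$-types in $\mathcal P$, rounding in favor of a cheapest letter. Let $\mathcal T_k$ be the corresponding type class. Let $w_k$ be probabilities proportional to $e^{-nb_k}$, so that $e^{-nb_k}/K\le w_k\le e^{-nb_k}$.

For each of $\lceil e^{nR}\rceil$ messages and each active $k$, draw $L_k=\lceil e^{nR_E(P_k)}\rceil$ codewords independently and uniformly from $\mathcal T_k$. The encoder chooses $k$ with probability $w_k$. If $k$ is active, it sends a uniformly chosen codeword of that message and class. Otherwise it sends a fresh uniform element of $\mathcal T_k$ as a decoy. The cost constraint always holds.

Let $\pi_n=\mathrm EP_n^{(i)}$, where the expectation is over the codebook. This distribution is constant on type classes. So for $\mathbf z$ of type $Q$,
$$
\pi_n(\mathbf z)\ge e^{-n(\mathsf H(Q)+J'(Q)+o(1))}.\tag{B.2}
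$$

*Secrecy.* We use the conditional Jensen argument of Han and Verdú [15], as in [4]. Given that a codeword $\mathbf x$ of active class $k$ is sent, the mean of $P_n^{(i)}(\mathbf z)$ is at most $\pi_n(\mathbf z)+w_kW_E^n(\mathbf z|\mathbf x)/L_k$. Given that a decoy is sent, the mean is $\pi_n(\mathbf z)$. Hence
$$
\mathrm ED(P_n^{(i)}\|\pi_n)\le\sum_{k\text{ active}}w_k\,\mathrm E\log(1+\xi_k),\qquad
\xi_k=\frac{w_kW_E^n(Z^n|X^n)}{L_k\pi_n(Z^n)},
$$
where $X^n$ is uniform on $\mathcal T_k$ in the $k$th term. Since $W_E>0$, we have $\xi_k\le e^{O(n)}$. Thus $\log(1+\xi_k)\le O(n)\min(1,\xi_k)$.

Consider a conditional type $V$, and put $\theta=b_k+D_E(V|P_k)$. By (B.2), its contribution to the sum has exponent at least
$$
\theta+\big[R_E(P_k)+\theta-I(P_k,V)-J'(P_kV)\big]^+-o(1).
$$
If $\theta\ge H$, this is at least $H-o(1)$. If $\theta<H$, then $J'(P_kV)\le\theta<H$, and (B.1) and (3.5) show that it is at least $H-\eta-o(1)$. Therefore
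$$
\mathrm ED(P_n^{(i)}\|\pi_n)\le e^{-n(H-\eta-o(1))}.
$$

*Reliability.* Put $r_k=R+R_E(P_k)\le R_T(P_k)$. Bob uses Csiszár's decoder [16]. He selects the codeword that maximizes $\hat I(\mathbf x;\mathbf y)-r_k$, where $\hat I$ is empirical mutual information and $k$ is the class of $\mathbf x$.

An independent uniform element of a type class satisfies $\hat I\ge s$ with probability at most $e^{-n(s-o(1))}$. Suppose that the transmitted codeword has class $k$ and the output has conditional type $V$. The union bound over all other codewords, of all classes, bounds the conditional error probability by
$$
\exp\big\{-n\big([I(P_k,V)-r_k]^+-o(1)\big)\big\}.
$$
By (3.4), $b_k+D_B(V|P_k)+[I(P_k,V)-r_k]^+\ge F$ for every $V$. Decoys have total probability at most $Ke^{-nF}$. Hence $\mathrm E\epsilon_n(i)\le e^{-n(F-o(1))}$.

*Expurgation.* For each message, with probability at least $1/2$, both the error probability and the divergence are at most four times their means. So in some codebook at least half of the messages have this property. Keep those messages and the same $\pi_n$. Finally let $\eta\to0$ slowly with $n$. ∎

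## Appendix C. Proof of Theorem 3.3

We first locate the extremal test channels. In the following lemma, $D(V)$ stands for $D(V\|W|P)$.

**Lemma C.1.** Let $W>0$ and $I(P^*,W)>0$, and let $\mathcal N$ be a neighborhood of $W$. There are $t>0$ and a neighborhood of $P^*$ such that the following holds for all $P$ in it, all $0<e\le t$, and all continuous $f$. Each of the problems
$$
\min_{D(V)\le e}\{I(P,V)+D(V)\},\qquad\max_{D(V)\le e}\{I(P,V)+f(PV)-2D(V)\}
$$
has a solution $V\in\mathcal N$ with $D(V)=e$.

*Proof:* Consider channels of the form
$$
V(z|x)=W(z|x)^{1+s}e^{\alpha(x)+\gamma(z)},\qquad-\tfrac12\le s\le1.\tag{C.1}
$$
Suppose that $P\to P^*$ and $D(V)\to0$ along a sequence of such channels. The rows indexed by the support of $P^*$ converge to those of $W$. Two of these rows of $W$ differ, so some cross ratio
$$
\frac{W(z|x)W(z'|x')}{W(z'|x)W(z|x')}
$$
with $x,x'$ in that support is not $1$. The corresponding cross ratio of $V$ is its $(1+s)$th power. Thus $s\to0$. It follows that $\gamma(z)-\gamma(z')\to0$ for all $z,z'$, so *all* rows converge. We can therefore choose $t$ and the neighborhood so that (C.1) and $D(V)\le t$ imply $|s|<1/2$ and $V\in\mathcal N$.

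Take a solution of either problem, and let $Q$ be its output distribution. For small $t$ we have $Q>0$. Put $\omega(V)=\mathrm E_{P\times V}\log W$. When $PV=Q$,
$$
I(P,V)=\mathsf H(Q)+D(V)+\omega(V).
$$
With $Q$ fixed, the problem is thus to minimize $D-s_0\omega$ subject to $D\le e$. Here $s_0=-1/2$ for the first problem and $s_0=1$ for the second.

Let $V_s$ minimize $D-s\omega$ subject only to $PV=Q$. By strict convexity, $P\times V_s$ is unique and continuous in $s$. The Lagrange conditions give the form (C.1), which we use also to define the rows outside the support of $P$.

We have $D(V_0)\le e$, and $D(V_{s_0})>t$ by the first paragraph. Hence $D(V_s)=e$ for some $s$ between $0$ and $s_0$, and this $V_s$ lies in $\mathcal N$. If $s=0$, then $P\times V_0$ is the only feasible joint distribution. Otherwise,
$$
D-s_0\omega=\frac{s_0}{s}(D-s\omega)-\Big(\frac{s_0}{s}-1\Big)D,\qquad\frac{s_0}{s}\ge1,
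$$
which shows that $V_s$ is optimal. ∎

Let $\Phi(P,a)$ be $H$ plus the expression in braces in (3.6). The definitions, with the true channels used as test channels, give
$$
\Phi^-\le\Phi\le S(P,W_B,W_E)+H,\qquad\Phi^+\le S(P,W_B,W_E)+H.\tag{C.2}
$$

Regularity gives $I(P^*,W_B)\ge I(P^*,W_E)>0$ on the compact set $\mathcal P^*$. We can therefore choose an open set $O\supset\mathcal P^*$, neighborhoods $\mathcal N_B,\mathcal N_E$ of the two channels, and $t>0$ such that:

- $S=\sigma$ on $O\times\mathcal N_B\times\mathcal N_E$;
- $I(P,V)>t$ on $O\times\mathcal N_E$;
- Lemma C.1 applies to both channels for all $P\in O$.

Let $F,H\le t$, and let $P\in O$ be active. Apply the first part of Lemma C.1 to Bob with $e=F-a(P)$. Apply the second part to Eve with $e=H-a(P)$ and $f=J_a$. We obtain $V_B\in\mathcal N_B$ and $V_E\in\mathcal N_E$ that meet their constraints with equality. Consequently,
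$$
R_T(P)=I(P,V_B)=\min_{\mathcal V_B}I(P,V),
$$
$$
R_E(P)+H=I(P,V_E)+J_a(PV_E)=\max_{\mathcal V_E}[I(P,V)+J_a(PV)].
$$
The last equality in each line follows from the optimality of $V_B$ or $V_E$ and the constraint $D\le e$. Inserting this pair into $\Phi^+$ and using $S=\sigma$ gives
$$
\Phi^+(P,a)\le\Phi^-(P,a)=\Phi(P,a)\qquad(P\in O\text{ active}).\tag{C.3}
$$

It remains to exclude active points outside $O$. There is $\kappa>0$ such that $S(P,W_B,W_E)\le C_s-2\kappa$ on $\mathcal P\setminus O$.

Consider the profile that vanishes at one $P^*\in\mathcal P^*$ and equals $G$ elsewhere. For this profile, $\Phi^-(P^*,a)=\Phi(P^*,a)\to C_s$ as $F,H\to0$. After decreasing $t$, we may thus assume that $t<\kappa$ and $C^-\ge C_s-\kappa$. By Theorems 3.1 and 3.2 and (C.2), $C^+$ and the right-hand side of (3.6) are also at least $C_s-\kappa$.

By (C.2), a profile with an active point outside $O$ has value at most $C_s-2\kappa+t$ in all three problems. Such profiles can be discarded. For the remaining profiles, (C.3) shows that $C^+\le C^-$ and that $C^-$ equals the right-hand side of (3.6). Since $C^-\le C\le C^+$, the theorem follows. ∎

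*The converse for $F=0$.* Keep a third of the messages, satisfying (3.1) and $\epsilon_n(i)=o(1)$ uniformly. For each of them, some input type has probability at least $\frac12(n+1)^{-|\mathcal X|}$ and conditional error probability at most $2\epsilon_n(i)$. Keep the messages with the most frequently selected type, and pass to a subsequence along which this type converges to some $P\in\mathcal P$.

Condition on this type and take $V_B=W_B$. Bound (A.1) holds with $J_\Gamma$ in place of $J_a$ for every encoder satisfying the cost constraint. Steps 3 and 4 of Appendix A therefore give
$$
R\le S(P,W_B,V)+D_E(V|P)-J_\Gamma(PV)\qquad\text{whenever }D_E(V|P)\le H.
$$
Since $C(0,H)\ge C_s-\kappa$, we need only consider $R>C_s-2\kappa$. Then the choice $V=W_E$ shows that $P\in O$. Choosing $V$ by Lemma C.1 with $f=J_\Gamma$ gives $R\le\Psi(0,H)$. ∎

## Appendix D. Proof of Theorem 6.1

Write $A=A_E$. The parameters $(k,r)$ describe the test channel $\tilde Z=\beta X+N(0,v)$ with
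$$
\beta=rk/A,\qquad v=k^2(1-r^2)/A^2.
$$
At input power one, its divergence from Eve's channel is $D_A(k,r)$, its output power is $k^2/A^2$, and its signal-to-noise ratio is $r^2/(1-r^2)$. Bob's test channels are parametrized in the same way with $A_B$.

Direct differentiation gives
$$
\Lambda(k)=\max_{|r|<1}\{rk+\tfrac12\log(1-r^2)\},\qquad k\Lambda'(k)=u(k),\tag{D.1}
$$
and the maximum is attained only at $r=u(k)/k$. Put $g(k,r)=rk-\Lambda(k)$.

*The parametrization.* We claim that (6.2) and (6.3) give the minimizer of $D_A-\rho g$. By (D.1), minimization over $r$ gives the value of $r$ in (6.3). The derivative of the remaining function of $k$ is
$$
k\Big(\frac1A-\frac{N(k)}{k^2}\Big),\qquad N(k)=1+u((1+\rho)k)-\rho u(k).
$$
The function $2u-ku'=2u^2/(2u+1)$ is nonnegative and increasing, and $\rho\le1$. Hence $2N-kN'>0$, so $N(k)/k^2$ decreases strictly from $\infty$ to $0$. This proves the claim and the uniqueness of the root.

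The true channel corresponds to $u(k)=A$ and $r=u(k)/k$. It has $D_A=0$ and $g=\frac12\log(1+A)$. It is not the minimizer when $\rho>0$, because $u(k)/k$ is strictly increasing. Thus $H>0$ and $R_E>\frac12\log(1+A)$.

*Direct part.* For each message, draw $L=\lceil e^{nR_E}\rceil$ independent codewords uniformly on the sphere of radius $\sqrt n$. Let $\pi_n$ be the output density of a uniform point on the sphere. For any $R<R_T-R_E$, Section VI.A gives the required error bound.

A spherical cap $\{\cos\ge s\}$ with $0\le s<1$ has normalized area at least $(1-s^2)^{n/2}/(2n)$. This follows by projecting it onto its base. Put $\hat k=A\|\mathbf z\|/\sqrt n$, and let $\hat r$ be the cosine of the angle between $\mathbf x$ and $\mathbf z$. For $X'$ uniform on the sphere, the cap bound and (D.1) give
$$
\frac{W_E^n(\mathbf z|\mathbf x)}{\pi_n(\mathbf z)}=\frac{e^{n\hat k\hat r}}{\mathrm Ee^{A\langle X',\mathbf z\rangle}}\le2n\,e^{ng(\hat k,\hat r)}.
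$$
The Jensen argument of Appendix B and $\log(1+\xi)\le\xi^\rho/\rho$ yield
$$
\mathrm ED(P_n^{(i)}\|\pi_n)\le\rho^{-1}(2n/L)^\rho\,\mathrm Ee^{n\rho g(\hat k,\hat r)}.
$$

By rotation invariance we may take $\mathbf x=(1,\dots,1)$. Then $g(\hat k,\hat r)$ is a continuous function of the first two empirical moments of the i.i.d. outputs. By Cramér's theorem, these moments obey a large deviation principle with rate $D_A$. Also $g\le\hat k$, and $\mathrm Ee^{ns\hat k}=e^{O(n)}$ for every $s>0$. So Varadhan's lemma [17] applies, and the secrecy exponent is at least
$$
\rho R_E+\min(D_A-\rho g)=H.
$$
Expurgate as in Appendix B.

*Converse.* For output power $q=k'^2/A^2$, put
$$
j(q)=\min_{r'}D_A(k',r'),\qquad j^+(q)=\inf_{q'\ge q}j(q').
$$
By the contraction principle, $j$ is the Cramér rate function of $\|Z^n\|^2/n$ at input power one. Thus $j$ and $j^+$ are convex and continuous on $(0,\infty)$. The moment generating function of $\|Z^n\|^2$ at positive arguments increases with $\|\mathbf x\|$. Hence, for every admissible input,
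$$
\Pr\{\|Z^n\|^2\ge nq\mid\mathbf x\}\le e^{-nj^+(q)}.\tag{D.2}
$$

Select good messages by Markov's inequality. Divide the range $[0,n]$ of $\|X^n\|^2$ into $n$ unit intervals. For each selected message, some interval has probability at least $1/(2n)$ and conditional error probability at most $2\epsilon_n(i)$. Keep the messages with the most frequently selected interval, and condition on it. Along a subsequence, the input power then converges to some $p\in[0,1]$.

Use the test channel of (6.1) for Bob and that of (6.3) for Eve. At power $p$, their divergences are at most $F$ and equal to
$$
\theta(p)=H-\tfrac A2(\beta-1)^2(1-p),
$$
respectively. Moving the parameters $(\beta,v)$ of each test channel slightly toward their true values makes the divergences strictly smaller than $F$ and $H$, by convexity. If $F=0$, Bob's test channel is already the true one. The strict ordering $r_B>r$ is preserved, and we remove the perturbation at the end by continuity.

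The log-likelihood ratios have variance $O(n)$, so Step 3 of Appendix A applies. Take $T=\{\|\mathbf z\|^2\ge n(\beta^2p+v-\eta_n)\}$, with $\eta_n\to0$ slowly. By (D.2) and Lemma 3.1,
$$
I(M;\tilde Z^n)\le n\big(\theta(p)-j^+(\beta^2p+v)+o(1)\big).
$$

Put $s_B=r_B^2/(1-r_B^2)$ and $s_E=r^2/(1-r^2)$, so that $s_B>s_E$. The test pair is degraded. The converse of Leung-Yan-Cheong and Hellman [18], a consequence of the entropy power inequality, gives
$$
I(M;\tilde Y^n)-I(M;\tilde Z^n)\le\frac n2\log\frac{1+ps_B}{1+ps_E}+o(n).
$$
Together with Fano's inequality, this yields
$$
R\le b(p):=\frac12\log\frac{1+ps_B}{1+ps_E}+\theta(p)-j^+(\beta^2p+v).
$$

The function $b$ is concave on $[0,1]$. At $q=\beta^2+v=k^2/A^2$, equations (D.1) and (6.2) give
$$
2qj'(q)=k^2/A-1-u(k)=u((1+\rho)k)-(1+\rho)u(k)>0,
$$
since $u$ is strictly convex and $u(0)=0$. Hence $j^+=j$ near $q$. Using $\beta^2/q=r^2$, we obtain
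$$
2b'(1)=r_B^2-r^2+\frac{(rk-A)^2}{A}-r^2\Big(\frac{k^2}{A}-1-u(k)\Big)=r_B^2+A-2rk+r^2u(k).
$$
This is nonnegative by (6.4), so $b(p)\le b(1)$.

Finally, (D.1) gives $H-j(q)=-\frac12\log(1-r^2)-R_E$. Therefore $b(1)=R_T-R_E$. ∎

## References

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[3] M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inf. Theory*, vol. 52, 2006; and "Exponential decreasing rate of leaked information in universal random privacy amplification," ibid., vol. 57, 2011.

[4] T. S. Han, H. Endo and M. Sasaki, "Reliability and secrecy functions of the wiretap channel under cost constraint," arXiv:1307.0608.

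[5] M. Bastani Parizi, E. Telatar and N. Merhav, "Exact random coding secrecy exponents for the wiretap channel," arXiv:1601.04276.

[6] M. Bastani Parizi and E. Telatar, "On the secrecy exponent of the wire-tap channel," arXiv:1501.06287.

[7] M. Hayashi, H. Tyagi and S. Watanabe, "Strong converse for a degraded wiretap channel via active hypothesis testing," arXiv:1410.0443.

[8] W. Yang, R. F. Schaefer and H. V. Poor, "Wiretap channels: Nonasymptotic fundamental limits," arXiv:1706.03866.

[9] X. He, S. S. Pradhan and A. Winter, "On the strong converse exponent and error exponent of the classical soft covering," arXiv:2409.18307.

[10] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.

[11] S. Sreekumar, A. Bunin, Z. Goldfeld, H. H. Permuter and S. Shamai, "The secrecy capacity of cost-constrained wiretap channels," arXiv:2004.04330.

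[12] R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.

[13] C. E. Shannon, "Probability of error for optimal codes in a Gaussian channel," *Bell Syst. Tech. J.*, vol. 38, 1959.

[14] G. Dal Maso, *An Introduction to Γ-Convergence*, Birkhäuser, 1993.

[15] T. S. Han and S. Verdú, "Approximation theory of output statistics," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[16] I. Csiszár, "Joint source-channel error exponent," *Probl. Control Inf. Theory*, vol. 9, 1980.

[17] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[18] S. K. Leung-Yan-Cheong and M. E. Hellman, "The Gaussian wire-tap channel," *IEEE Trans. Inf. Theory*, vol. 24, 1978.
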